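\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\case}[1]{\medskip\noindent {\bf Case #1.}}

\title{{\bf Colouring $(P_5,H)$-free Graphs When $H$ Is Large}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we study the problem of Dabrowski and Paulusma of classifying the complexity of colouring $(P_5,H)$-free graphs. Our main result solves it for every sufficiently large graph $H$ outside the single sequence $C_4\vee K_n$: the chromatic number problem is polynomial time solvable if $H$ is an induced subgraph of some $(K_2+K_1)\vee K_n$, and is NP-complete otherwise. The algorithm follows an idea of Ju and Huang, who used the rigidity of large cliques to reduce the chromatic number problem to colouring with a fixed number of colours. As an application, we show that for $H=P_4\vee K_n$ with $n\geq 3$, colouring is NP-complete for $(P_5,H)$-free graphs although it is polynomial time solvable for $(2K_2,H)$-free graphs. To our knowledge, the two problems had the same complexity in all previously decided cases.
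\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite graphs without loops or multiple edges. The path, the cycle and the complete graph of order $n$ are written $P_n$, $C_n$ and $K_n$, and $\overline{G}$ is the complement of $G$. The \emph{disjoint union} of $G$ and $H$ is written $G+H$, and their \emph{join} $G\vee H$ arises from $G+H$ by adding all edges between $G$ and $H$. We abbreviate the disjoint union of $r$ copies of $G$ to $rG$. A graph \emph{contains} $H$ if some induced subgraph of it is isomorphic to $H$, and it is \emph{$(H_1,\ldots,H_p)$-free} if it contains none of $H_1,\ldots,H_p$.

All colourings are proper. We write $\chi(G)$ for the chromatic number and $\omega(G)$ for the clique number of $G$. The \emph{chromatic number problem} takes a graph $G$ and an integer $k$ as input and asks whether $\chi(G)\leq k$. When $k$ is fixed, we speak of the \emph{$k$-colouring problem}.

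For $P_5$-free graphs, the chromatic number problem is NP-complete~\cite{KKTW01}, while each $k$-colouring problem is polynomial time solvable~\cite{HKLSS10}. This has led many authors to forbid a second graph $H$. Polynomial time algorithms are known, for example, when $H$ is $P_4\vee K_1$~\cite{BBKRS05}, $\overline{P_5}$~\cite{HL15}, $(K_2+K_1)\vee K_2$~\cite{Ma16}, $K_n-e$ or $\overline{P_3+P_2}$~\cite{ML17}, or a dart, a banner or a bull~\cite{KMP19}. The hardness results of~\cite{DP18,KKTW01,Sc05} for this setting already hold for the smaller family of $(2K_2,H)$-free graphs.

Dabrowski and Paulusma~\cite{DP18} call a connected graph $H_1$ \emph{almost classified} if the complexity of colouring $(H_1,H_2)$-free graphs is known for all but finitely many connected graphs $H_2$. They showed that $K_{1,3}$ and $P_5$ are the only connected graphs that are not almost classified, and they listed the open cases for $P_5$. These include many infinite sequences of the form $J\vee K_n$ with $J$ fixed. They also found that $2K_2$ and $P_5$ have the same list of open cases, and the same complexity in every known case.

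For $2K_2$, Ju and Huang~\cite{JH23} solved the sequence $P_4\vee K_n$. Their idea is to separate the graphs by clique number. When the clique number is bounded, so is the chromatic number, and a $k$-colouring algorithm applies. When it is large, forbidding $P_4\vee K_n$ restricts the adjacencies to large cliques so strongly that $\chi=\omega$, and the Lov\'asz theta function computes $\chi$. In their terminology, the family is \emph{near optimal colourable}: it satisfies $\chi\leq\max\{c,\omega\}$ for a constant $c$.

\subsection*{Our Contributions}

We decide all the infinite sequences for $P_5$ but one, up to finitely many graphs.

\begin{theorem}\label{thm:main}
Let $H$ be a graph on at least $88$ vertices that is not of the form $C_4\vee K_n$. The chromatic number problem for $(P_5,H)$-free graphs is polynomial time solvable if $H$ is an induced subgraph of $(K_2+K_1)\vee K_n$ for some $n$, and is NP-complete otherwise.
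\end{theorem}

We have not optimised the number $88$. We were unable to decide the sequence $C_4\vee K_n$, so we fall short of showing that $P_5$ is almost classified. That question now depends on this sequence alone (see Section~\ref{sec:conc}).

Theorem~\ref{thm:main} rests on the next two theorems, which also cover many small graphs $H$.

\begin{theorem}\label{thm:poly}
For every positive integer $n$, the chromatic number problem for $(P_5,(K_2+K_1)\vee K_n)$-free graphs is polynomial time solvable. Moreover, these graphs satisfy $\chi\leq\omega+c$ for a constant $c$ depending only on $n$.
\end{theorem}

\begin{theorem}\label{thm:hard}
The chromatic number problem is NP-complete for
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item $(P_5,\ P_4\vee K_3)$-free graphs, and
\item $(P_5,\ 3K_1\vee K_3,\ \overline{P_3+P_2+2K_1},\ \overline{2P_3+K_1})$-free graphs.
\end{enumerate}
\end{theorem}

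Theorem~\ref{thm:poly} extends both the result of Malyshev~\cite{Ma16}, which is the case $n=2$, and the result of Malyshev and Lobanova~\cite{ML17} on $K_n-e$. Its proof follows the idea of~\cite{JH23}: we determine how vertices attach to large cliques, and leave the rest to a $k$-colouring algorithm. For $n\geq2$, however, our family is not near optimal colourable, since it includes the graphs $Y_m$ of~\cite{JH23}, which have $\chi=\omega+1$. So in place of the theta function, we use reductions that simplify the large cliques and then remove all but a bounded number of colours.

Theorem~\ref{thm:hard}(1) and the algorithm of~\cite{JH23} together show that the classifications for $2K_2$ and for $P_5$ differ, unless P $=$ NP.

\begin{theorem}\label{thm:separate}
Let $H=P_4\vee K_n$ with $n\geq3$. The chromatic number problem is polynomial time solvable for $(2K_2,H)$-free graphs and NP-complete for $(P_5,H)$-free graphs.
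\end{theorem}
\begin{proof}
The first statement is due to Ju and Huang~\cite{JH23}. The second follows from Theorem~\ref{thm:hard}(1), since $H$ contains $P_4\vee K_3$.
\end{proof}

Section~\ref{sec:pre} collects notation and known results. In Section~\ref{sec:main} we prove Theorem~\ref{thm:hard} and reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:poly}, which we prove in Section~\ref{sec:poly}. Section~\ref{sec:conc} discusses the remaining cases.

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E)$. We write $N(v)$ for the set of neighbours of a vertex $v$, and $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. We identify a vertex set with the subgraph it induces. A vertex \emph{sees} a set if it has a neighbour in it. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anti-complete} if none is. A graph is \emph{complete multipartite} if its vertex set can be partitioned into pairwise complete nonempty stable sets, called its \emph{parts}.

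Nonadjacent vertices $u,v$ with $N(u)\subseteq N(v)$ are called \emph{comparable}; in this case $\chi(G-u)=\chi(G)$. Two vertices $u,v$ are \emph{twins} if $N(u)\cup\{u\}=N(v)\cup\{v\}$. This is an equivalence relation, and its classes are the \emph{twin classes}. Each twin class is a clique, and any two of them are complete or anti-complete. An induced $P_5$ has at most one vertex in each twin class.

We need the following known results.

\begin{theorem}[\cite{Gy87}]\label{thm:gyarfas}
Every $P_5$-free graph $G$ satisfies $\chi(G)\leq4^{\omega(G)}$.
\end{theorem}

\begin{theorem}[\cite{HKLSS10}]\label{thm:fixedk}
For every fixed $k$, the $k$-colouring problem for $P_5$-free graphs is polynomial time solvable.
\end{theorem}

\begin{theorem}[\cite{Sc05,DP18}]\label{thm:knownhard}
The chromatic number problem is NP-complete for $(2K_2,4K_1,K_3+K_1)$-free graphs~{\rm\cite{Sc05}} and for $(2K_2,\overline{3K_2})$-free graphs~{\rm\cite{DP18}}.
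\end{theorem}

\section{The Main Result}\label{sec:main}

We begin with Theorem~\ref{thm:hard}. Membership in NP is clear, so it follows from the two lemmas below. As in the reductions of~\cite{DP18}, a clique of size $k$ names the colours. We impose constraints by adding cliques $R$ of twins. A $k$-colouring extends to such a clique exactly when $N(R)$ receives at most $k-|R|$ colours.

\begin{lemma}\label{lem:sat}
The chromatic number problem is NP-hard for $(P_5,P_4\vee K_3)$-free graphs.
\end{lemma}
\begin{proof}
Take an instance of 3-SAT with variables $x_1,\ldots,x_m$, where $m\geq3$ and each clause has three literals on distinct variables. Let $k=2m$, and define $G$ as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item For each $i$, take a set $X_i=\{x_i,\overline{x}_i,y_i\}$ whose only edge is $x_i\overline{x}_i$. Make these sets pairwise complete, and let $X$ be their union.
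\item For each clause $C$, add a clique $R_C$ of $k-5$ vertices. Make it complete to the three literals of $C$ and to the three corresponding vertices $y_i$.
\end{itemize}

The literals form a clique of size $k$. So a $k$-colouring of $X$ gives each $y_i$ the colour of $x_i$ or of $\overline{x}_i$, and these choices can be made independently. We regard the literal that shares its colour with $y_i$ as true. If $C$ has $j$ true literals, then $N(R_C)$ receives $6-j$ colours. Hence $G$ is $k$-colourable if and only if the instance is satisfiable.

Let $G_0$ be obtained by keeping only one vertex $r_C$ of each $R_C$. To show that $G$ is $P_5$-free, it suffices to show that $G_0$ is $2K_2$-free. The set $X$ is a join of three-vertex graphs, so it is $(2K_2,P_4)$-free. Hence an induced $2K_2$ in $G_0$ has an edge $r_Cv$ with $v\in X_i$ for some $i$. Its other edge has an end $u\in X$, and $u\in X_i$ because $uv\notin E$. Since $r_C$ is adjacent to $y_i$, we have $u\neq y_i$. Thus $v=y_i$, and $u$ is the unique literal of $X_i$ that is nonadjacent to $r_C$. The fourth vertex is therefore some $r_{C'}$. But $r_{C'}$ is adjacent to $u$ and hence to $y_i$, a contradiction.

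Finally, let $Q$ be a triangle and let $W$ be its set of common neighbours. We show that $W$ is $P_4$-free. If $Q$ meets some $R_C$, then $W\subseteq R_C\cup N(R_C)$, which is complete multipartite. Suppose that $Q\subseteq X$. If $R_C$ meets $W$, then $Q$ is a maximum clique of $N(R_C)$, so $N(R_C)\cap W=\emptyset$. Thus $W$ is the disjoint union of $W\cap X$ and some cliques.
\end{proof}

\begin{lemma}\label{lem:stable}
The chromatic number problem is NP-hard for $(P_5,3K_1\vee K_3,\overline{P_3+P_2+2K_1},\overline{2P_3+K_1})$-free graphs.
\end{lemma}
\begin{proof}
We reduce from the problem of deciding whether a graph $\Gamma$ on $\{1,\ldots,m\}$ has a stable set of size $t$, where $m\geq3$ and $1\leq t\leq m$. Let $k=m+t$, and define $G$ as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item Take a complete multipartite graph $X$ with parts $\{x_i,y_i\}$ for $1\leq i\leq m$.
\item Add a clique $Z\cup Z'$ of $2t$ vertices, with $|Z|=|Z'|=t$. Make $Z$ complete to $\{x_1,\ldots,x_m\}$ and $Z'$ complete to $\{y_1,\ldots,y_m\}$.
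\item For each edge $ij$ of $\Gamma$, add a clique $R_{ij}$ of $k-3$ vertices complete to $\{x_i,y_i,x_j,y_j\}$. Let $R$ be the union of these cliques.
\end{itemize}

Let $I$ be a stable set of size $t$ in $\Gamma$. Use $\{x_i,y_i\}$ as a colour class for each $i\notin I$. Pair the vertices $x_i$ with $i\in I$ with the vertices of $Z'$, and the vertices $y_i$ with $i\in I$ with those of $Z$. This colours $G-R$ with $(m-t)+2t=k$ colours. Each $N(R_{ij})$ receives at most three colours, so the colouring extends to $G$.

Conversely, take a $k$-colouring of $G$, and let $I$ be the set of indices $i$ for which $x_i$ and $y_i$ have different colours. The cliques $R_{ij}$ force $I$ to be stable in $\Gamma$. For $i\notin I$, the colour of $x_i$ and $y_i$ appears nowhere else in $G-R$. So $(m-|I|)+2t\leq k$, that is, $|I|\geq t$.

It remains to check the forbidden subgraphs. Let $G_0$ be obtained by keeping one vertex $z$ of $Z$, one vertex $z'$ of $Z'$, and one vertex of each $R_{ij}$. We claim that $\overline{G_0}$ is $C_4$-free. The graph $\overline{G_0}-R$ consists of the paths $zy_ix_iz'$ and has girth six. So an induced $C_4$ in $\overline{G_0}$ has a vertex $r\in R_{ij}$, and by symmetry the opposite vertex is $x_i$. But the common neighbours of $r$ and $x_i$ in $\overline{G_0}$ lie in $R\cup\{z'\}$, and are pairwise adjacent in $\overline{G_0}$. This proves the claim. Hence $G_0$ is $2K_2$-free and $G$ is $P_5$-free.

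Suppose that a stable set $S$ of size three is complete to a triangle $Q$ in $G$. Since $G-R$ is $3K_1$-free, $S$ has a vertex $r$ in some $R_{ij}$. Then $Q\subseteq R_{ij}\cup N(R_{ij})$. As $N(R_{ij})$ is triangle-free, $Q$ contains a twin of $r$. This twin is adjacent to the other vertices of $S$ while $r$ is not, a contradiction.

Lastly we work in $\overline{G}$. Let $P$ be an induced $P_3$, and let $W$ be the set of vertices outside $P$ with no neighbour in $P$. If $P$ meets some $R_{ij}$, then $P$ also has a vertex complete to $R_{ij}$. So $W\subseteq\{x_i,y_i,x_j,y_j\}$, and this set induces $2K_2$. Otherwise $P$ meets $Z\cup Z'$, say $Z$, and so it includes some $y_i$. Then $W\subseteq Z'\cup\{x_1,\ldots,x_m\}$, and this set is complete bipartite. In both cases $W$ is $(P_2+2K_1,P_3+K_1)$-free, as required.
\end{proof}

We postpone the proof of Theorem~\ref{thm:poly} to Section~\ref{sec:poly}, and first deduce Theorem~\ref{thm:main} from it.

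\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=\overline{H}$. If $F$ contains $C_4$, $K_4$, $K_{1,3}$ or $3K_2$, then the problem is NP-complete by Theorem~\ref{thm:knownhard}. So assume that $F$ contains none of them. Each neighbourhood in $F$ is then $(K_3,3K_1)$-free, so $F$ has maximum degree at most five. A maximal induced matching of $F$ has at most $4$ vertices, and these have at most $16$ further neighbours. By maximality, every edge has an end among these at most $20$ vertices. So $F$ has at most $4+16+64=84$ nonisolated vertices, and therefore at least four isolated ones.

If $F$ contains $P_4$, $K_3$ or $P_3+P_2$, then $H$ contains $P_4\vee K_3$, $3K_1\vee K_3$ or $\overline{P_3+P_2+2K_1}$, respectively, and the problem is NP-complete by Theorem~\ref{thm:hard}. Otherwise every component of $F$ is a path on at most three vertices, and the nonisolated vertices of $F$, if any, induce $P_2$, $P_3$ or $2P_2$. The last possibility means that $H=C_4\vee K_n$ for some $n$, which is excluded. The other possibilities are exactly those in which $H$ is an induced subgraph of some $(K_2+K_1)\vee K_n$, and then Theorem~\ref{thm:poly} applies.
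\end{proof}

\section{$(P_5,(K_2+K_1)\vee K_n)$-free Graphs}\label{sec:poly}

This section is devoted to Theorem~\ref{thm:poly}. Fix $n$, and let
$$
a=n+1,\qquad h=10a,\qquad \ell=(4a+1)h.
$$
Our reductions change edges, so we work with a property that they preserve.

\begin{definition}
A \emph{bundle} of $G$ is a set $M\subseteq V$ that induces a complete multipartite graph with at least $h$ parts, such that every vertex outside $M$ sees at most $a$ of the parts. A graph is \emph{tame} if it is $P_5$-free and every clique on at least $h$ vertices is contained in a bundle.
\end{definition}

Induced subgraphs of tame graphs are tame.

\begin{lemma}\label{lem:tame}
Every $(P_5,(K_2+K_1)\vee K_n)$-free graph is tame.
\end{lemma}
\begin{proof}
Extend a clique on at least $h$ vertices to a maximal complete multipartite set $M$. Suppose that $v\notin M$ sees $n+2$ parts. Since $M\cup\{v\}$ is not complete multipartite, there are $u_1,u_2\in M$ such that $\{v,u_1,u_2\}$ induces $K_2+K_1$. Choose neighbours of $v$ in $n$ distinct parts that avoid $u_1$ and $u_2$. Together with $v,u_1,u_2$ they induce $(K_2+K_1)\vee K_n$, a contradiction.
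\end{proof}

Let $M$ be a bundle and let $W$ be a set of at most four vertices. Since $h>4a$, some part of $M$ is disjoint from $W$ and is not seen by any vertex of $W\setminus M$. We call a vertex of such a part \emph{spare for $W$}. It is complete to $W\cap M$ and anti-complete to $W\setminus M$. In particular, a bundle $M$ of a $P_5$-free graph has the following property, because a spare vertex would extend the path:
\begin{equation}\label{eq:path}
\text{there is no induced path $v_1v_2v_3v_4$ with $v_1\in M$ and $v_2,v_3,v_4\notin M$.}
\end{equation}

The next lemma simplifies the large cliques. We say that $G'$ is \emph{smaller} than $G$ if $|V(G')|\leq|V(G)|$, $|E(G')|\leq|E(G)|$, and either one of these inequalities is strict or $G'$ has fewer twin classes than $G$.

\begin{lemma}\label{lem:reduce}
Given a tame graph $G$ and a clique $Q$ that meets more than $\ell+a$ twin classes, one can find in polynomial time a smaller tame graph $G'$ with $\chi(G')=\chi(G)$ and $\omega(G')\leq\omega(G)$.
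\end{lemma}
\begin{proof}
We may assume that $G=(V,E)$ has no comparable vertices, since otherwise we delete a vertex. Let $M$ be a bundle containing $Q$. It consists of the vertices with more than $a$ neighbours in $Q$, so it is easy to find. Call a part of $M$ \emph{active} if some vertex in it is adjacent to exactly one end of some edge of $G-M$. We distinguish two cases by the number of active parts.

\case{1} $M$ has at least $\ell$ active parts.

\begin{claim}\label{clm:matching}
There are cliques $\{x_1,\ldots,x_h\}\subseteq M$ and $\{p_1,\ldots,p_h\}\subseteq V\setminus M$ such that $x_ip_j\in E$ if and only if $i=j$.
\end{claim}
\begin{proof}
For $1\leq i\leq\ell$, choose $x_i\in M$ and an edge $p_iq_i$ of $G-M$ with $x_ip_i\in E$ and $x_iq_i\notin E$, so that the vertices $x_i$ lie in distinct parts. For $i\neq j$, draw an arc from $i$ to $j$ if $p_i$ or $q_i$ is adjacent to $x_j$. All outdegrees are at most $2a$, so the underlying graph can be coloured greedily with $4a+1$ colours. Hence we may assume that there are no arcs within $\{1,\ldots,h\}$.

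Suppose that $p_ip_j\notin E$ for distinct $i,j\leq h$. If $q_ip_j\in E$, then $x_ip_iq_ip_j$ contradicts~\eqref{eq:path}. Otherwise $q_ip_ix_ix_jp_j$ is an induced $P_5$.
\end{proof}

Let $M'$ be the bundle containing $\{p_1,\ldots,p_h\}$, and let $A=M\setminus M'$ and $B=M'\setminus M$. Then $x_i\in A$ and $p_i\in B$ for every $i$. The roles of $M$ and $M'$ are now symmetric, so we prove the next two claims only for $A$.

\begin{claim}\label{clm:outside}
No vertex outside $M\cup M'$ sees $A\cup B$.
\end{claim}
\begin{proof}
Suppose that $u\notin M\cup M'$ has a neighbour $y\in A$. Discard each index $i$ for which one of $ux_i$, $up_i$, $yp_i$ is an edge, or $x_i$ lies in the same part of $M$ as $y$. At most $3a+1$ indices are discarded. For two remaining indices $i$ and $j$, the path $uyx_ip_ip_j$ is an induced $P_5$.
\end{proof}

\begin{claim}\label{clm:cliques}
$A$ and $B$ are cliques.
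\end{claim}
\begin{proof}
Suppose that $y,y'\in A$ are nonadjacent. They lie in the same part of $M$ and are not comparable. So by Claim~\ref{clm:outside}, some $u\in B$ is adjacent to $y$ and not to $y'$. Choose $x_i$ outside this part with $ux_i\notin E$. Then $uyx_iy'$ contradicts~\eqref{eq:path} for $M'$.
\end{proof}

The vertex $p_1$ is adjacent to all of $M\cap M'$ except a stable set. So $M'$ meets at most $a+1$ parts of $M$. Let $X$ be the union of the other parts of $M$. By Claim~\ref{clm:cliques} these parts are single vertices, so $X$ is a clique complete to $M\setminus X$. Also $|X|\geq h-a-1>4a$, and $X$ includes some $x_i$.

Let $G'$ be obtained from $G$ by deleting all edges between $X$ and $B$. Then $G'$ is smaller than $G$, and $\omega(G')\leq\omega(G)$. By Claim~\ref{clm:outside}, every $x\in X$ has neighbourhood $M\setminus\{x\}$ in $G'$.

\begin{claim}\label{clm:case1}
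$\chi(G')=\chi(G)$, and $G'$ is tame.
\end{claim}
\begin{proof}
Take a colouring of $G'$. It uses $|X|$ colours on $X$, and none of them appears on $M\setminus X$. Say that one of these colours is \emph{bad} for $x\in X$ if it appears on a vertex of $B$ adjacent to $x$ in $G$. Since $B$ is a clique in $M'$, each $x$ has at most $a$ bad colours. Each colour appears at most once on $B$, so it is bad for at most $a$ vertices. As $|X|\geq2a$, Hall's theorem lets us permute the colours on $X$ so that no vertex has a bad colour. The result is a colouring of $G$. So $\chi(G')=\chi(G)$.

An induced $P_5$ of $G'$ has exactly one vertex in $X$, since $G'-X=G-X$ and the vertices of $X$ are twins in $G'$. As $|X|>4a$, we can replace this vertex by a vertex of $X$ that is adjacent in $G$ to no vertex of the path in $B$. This gives an induced $P_5$ in $G$. So $G'$ is $P_5$-free.

The set $M$ is still a bundle of $G'$. Let $Q'\not\subseteq M$ be a clique of $G'$ on at least $h$ vertices, and let $M''$ be the bundle of $G$ containing it. A vertex of $Q'\setminus M$ is complete to $Q'\cap M$, so $|Q'\cap M|\leq a$. Hence in $G$ each vertex of $X$ has at most $2a$ neighbours in $Q'$, and so $M''\cap X=\emptyset$. Therefore $M''$ is a bundle of $G'$.
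\end{proof}

\case{2} $M$ has fewer than $\ell$ active parts.

\begin{claim}\label{clm:single}
Each inactive part is a single vertex.
\end{claim}
\begin{proof}
Let $x,x'$ be distinct vertices in an inactive part. Since they are not comparable, there are $u\in N(x)\setminus N(x')$ and $u'\in N(x')\setminus N(x)$. Both lie outside $M$, and $uu'\notin E$ because the part is inactive. If $g$ is spare for $\{u,x,x',u'\}$, then $uxgx'u'$ is an induced $P_5$.
\end{proof}

Let $K$ be the union of the inactive parts. It is a clique complete to $M\setminus K$. A twin of a vertex of $K$ lies in $M$ and forms an inactive part, so $K$ is a union of twin classes. There are at least $a+2$ of these classes, because $|Q\setminus K|\leq\ell-1$.

Each component $D$ of $G-M$ is complete to a set $K_D\subseteq K$ and anti-complete to $K\setminus K_D$, and $|K_D|\leq a$. Fix an ordering of $K$, and let $K'_D$ consist of its first $|K_D|$ vertices. Let $G'$ be obtained from $G$ by making each $D$ complete to $K'_D$ and anti-complete to $K\setminus K'_D$. For each $D$, choose a permutation $\sigma_D$ of $K$ that maps $K_D$ to $K'_D$. Extended by the identity, it is an isomorphism from $G[M\cup D]$ to $G'[M\cup D]$.

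Thus $G'$ has the same clique number and the same number of edges as $G$. Twins outside $K$ remain twins, and $K$ meets at most $a+1$ twin classes of $G'$. So $G'$ is smaller than $G$.

\begin{claim}\label{clm:case2}
$\chi(G')=\chi(G)$, and $G'$ is tame.
\end{claim}
\begin{proof}
Let $\varphi$ be a colouring of $G$. Each colour used on $K$ appears only once on $M$. Inside each component $D$, replace the colour $\varphi(v)$ by $\varphi(\sigma_D(v))$, simultaneously for all $v\in K$. This gives a colouring of $G'$. The same argument works in reverse, so $\chi(G')=\chi(G)$.

Suppose that $P$ is an induced $P_5$ in $G'$. It has a vertex $v\in K$. If a neighbour $u$ of $v$ on $P$ lies outside $M$, then $u$ is an end of $P$, since all other neighbours of $u$ in $G'$ are adjacent to $v$. If $P$ had two vertices in $K$, it would have no other vertex in $M$, and so at most four vertices in total. Hence $P\cap K=\{v\}$.

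If all neighbours of $v$ on $P$ lie in $M$, then replacing $v$ by a vertex that is spare for $P-v$ in $G$ gives an induced $P_5$ in $G$. Otherwise $P=uvxww'$, where $u$ lies in a component $D$ of $G-M$, $x\in M$, and $w,w'$ lie in a component $D'$ of $G-M$. Since $v\in K'_D\setminus K'_{D'}$, we have $|K_D|>|K_{D'}|$. Replacing $v$ by a vertex of $K_D\setminus K_{D'}$ again gives an induced $P_5$ in $G$. So $G'$ is $P_5$-free.

The set $M$ is still a bundle of $G'$. Let $Q'\not\subseteq M$ be a clique of $G'$ on at least $h$ vertices. Then $Q'\subseteq M\cup D$ for some $D$. Let $M''$ be the bundle of $G$ containing $\sigma_D^{-1}(Q')$. If $M''$ met a second component of $G-M$, then all but one of its parts would lie in $M$, and a vertex of $M''\cap D$ would see at least $h-1$ parts of $M$. So $M''\subseteq M\cup D$.

We check that $\sigma_D(M'')$ is a bundle of $G'$. The condition for vertices of $M\cup D$ follows from the isomorphism. Any other vertex has neighbours in $\sigma_D(M'')$ only within $M$. Neighbours in distinct parts of $\sigma_D(M'')$ are adjacent, and so lie in distinct parts of $M$. Hence the vertex sees at most $a$ parts of $\sigma_D(M'')$.
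\end{proof}

In both cases $G'$ is found in polynomial time, which proves the lemma.
\end{proof}

After these reductions, a large clique will consist of one twin class and a bounded number of other vertices. The next lemma shows that a bounded number of colours suffices outside the large twin classes, however many such classes there are.

\begin{lemma}\label{lem:fewcolours}
Let $R_1,\ldots,R_m$ be pairwise anti-complete twin classes of a $P_5$-free graph $G$, and let $U$ be the set of all other vertices. Suppose that $\omega(U)\leq b$ and that each $N(R_i)$ is empty or complete multipartite. Let $c=4^b(2b^3+b+1)$. For every colouring $\varphi$ of $U$, there is a $c$-colouring $\psi$ of $U$ such that $|\psi(N(R_i))|\leq|\varphi(N(R_i))|$ for all $i$.
\end{lemma}
\begin{proof}
Choose $r_i\in R_i$ for each $i$. Call each part of $N(R_i)$ a \emph{cell}, and call $r_i$ an \emph{owner} of that cell. Distinct owners are nonadjacent. Since $N(R_i)$ is complete multipartite, every cell $S$ with owner $r$ has the following property:
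\begin{equation}\label{eq:cell}
\text{if $v\in U\setminus S$ has a nonneighbour in $S$, then $v$ is nonadjacent to $r$.}
\end{equation}

Let $U_1$ be the union of all cells, and let $\mathcal{S}(v)$ be the set of cells that contain $v\in U_1$. Number the vertices of $U_1$. Write $u\prec v$ if $\mathcal{S}(v)\subsetneq\mathcal{S}(u)$, or if $\mathcal{S}(v)=\mathcal{S}(u)$ and $u$ has the smaller number. This is a partial order. We call $u$ and $v$ \emph{related} if $u\prec v$ or $v\prec u$.

\begin{claim}\label{clm:related}
Two distinct vertices of $U_1$ are related if and only if some cell contains both.
\end{claim}
\begin{proof}
If $u\prec v$, then every cell containing $v$ contains $u$. Conversely, suppose that unrelated vertices $u,v$ lie in a cell with owner $r$. Some cell, with owner $r'$, contains $u$ and not $v$. Another, with owner $r''$, contains $v$ and not $u$. By~\eqref{eq:cell}, $r'urvr''$ is an induced $P_5$.
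\end{proof}

By Claim~\ref{clm:related}, the predecessors of any vertex form a chain. So $\prec$ is the ancestor relation of a rooted forest on $U_1$, and we call the vertex sets of its components \emph{trees}. Every cell lies in one tree and includes the root of that tree.

\begin{claim}\label{clm:tree}
Two distinct vertices of a tree are adjacent in $G$ if and only if they are unrelated. In particular, each tree has at most $b$ maximal elements.
\end{claim}
\begin{proof}
Related vertices lie in a common cell, so they are nonadjacent. Let $u,v$ be unrelated vertices of a tree with root $y$. Take cells containing $u$ and $v$, with owners $r$ and $r'$ respectively. Both cells contain $y$, and neither contains both $u$ and $v$. By~\eqref{eq:cell}, $rv$ and $r'u$ are not edges. So $uv$ is an edge, or else $uryr'v$ is an induced $P_5$.
\end{proof}

\begin{claim}\label{clm:labels}
The trees can be labelled with $4^b(2b^2+1)$ labels so that distinct trees with the same label are anti-complete in $G$.
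\end{claim}
\begin{proof}
For each maximal element of a tree $T$, choose a cell containing it and an owner of that cell. The chosen cells cover $T$. Draw an arc from $T$ to another tree $T'$ if an owner chosen for $T$ sees $T'$. At most $b$ owners are chosen for $T$. Each of them owns at most $b$ cells, and so sees at most $b$ trees. Thus all outdegrees are at most $b^2$, and the underlying graph has a $(2b^2+1)$-colouring. By Theorem~\ref{thm:gyarfas}, $U$ has a $4^b$-colouring. Label each tree by its colour in the first colouring and the colour of its root in the second.

Suppose that distinct trees $T,T'$ with roots $y,y'$ have the same label, and that $u\in T$ is adjacent to $v\in T'$. Let $r,r'$ be the chosen owners of chosen cells containing $u,v$ respectively. No arc joins $T$ and $T'$, so $r$ does not see $T'$ and $r'$ does not see $T$. Then $yv$ is an edge, or else $yruvr'$ is an induced $P_5$. The same argument for the edge $vy$, with the trees exchanged, shows that $yy'$ is an edge. But $y$ and $y'$ have the same colour, a contradiction.
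\end{proof}

By Claim~\ref{clm:tree}, the colour classes of $\varphi$ partition each tree into chains. In each tree, keep merging two classes whose union is a chain. When no merge is possible, the last elements of the classes are pairwise unrelated and so form a clique. Hence at most $b$ classes remain in each tree, and we number them.

Let $\psi$ colour each vertex of $U_1$ by the label of its tree and the number of its class, and let it colour $U\setminus U_1$ with $4^b$ further colours. By Claims~\ref{clm:tree} and~\ref{clm:labels}, $\psi$ is a $c$-colouring of $U$. Vertices of one cell that have the same colour under $\varphi$ also have the same colour under $\psi$. In any colouring, the number of colours on $N(R_i)$ is the sum of the numbers of colours on its parts. The required inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The input graph is tame by Lemma~\ref{lem:tame}. While some clique meets $\ell+a+1$ twin classes, we find one by exhaustive search and apply Lemma~\ref{lem:reduce}. This stops after $O(|V|^3)$ rounds. It preserves $\chi$ and does not increase $\omega$. So it suffices to treat a tame graph $G$ in which every clique meets at most $\ell+a$ twin classes.

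Let $R_1,\ldots,R_m$ be the twin classes with at least $h$ vertices, and let $U$ be the set of all other vertices. Then $\omega(U)\leq b$, where $b=h(\ell+a)$. If a bundle $M$ contains $R_i$, then every vertex of $M$ sees $R_i$ and no vertex outside $M$ does. So $M=R_i\cup N(R_i)$, and $N(R_i)$ is empty or complete multipartite. If two classes $R_i$ and $R_j$ were complete, one bundle would contain both, and their vertices would be twins. Hence the classes $R_i$ are pairwise anti-complete, and Lemma~\ref{lem:fewcolours} applies. Let $c$ be its constant. Then $\chi(G)\leq\chi(G-U)+\chi(U)\leq\omega(G)+c$.

Now we decide whether $G$ is $k$-colourable. If $k\leq c$, we use Theorem~\ref{thm:fixedk}. If $k>c$, let $G_k$ be obtained by deleting $\min\{|R_i|,k-c\}$ vertices from each $R_i$. We show that
$$
\chi(G)\leq k\quad\text{if and only if}\quad\chi(G_k)\leq c.
$$
The deleted vertices can be coloured with $k-c$ colours, so $\chi(G_k)\leq c$ implies $\chi(G)\leq k$. Conversely, let $\varphi$ be a $k$-colouring of $G$, and let $\psi$ be the $c$-colouring of $U$ given by Lemma~\ref{lem:fewcolours}. For each $i$,
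$$
c-|\psi(N(R_i))|\ \geq\ c-|\varphi(N(R_i))|\ \geq\ c-(k-|R_i|)\ =\ |R_i|-(k-c).
$$
So enough colours are available for the remaining vertices of each $R_i$, and $\psi$ extends to a $c$-colouring of $G_k$.

The graph $G_k$ is $P_5$-free and $c$ depends only on $n$. By Theorem~\ref{thm:fixedk}, we can test whether $\chi(G_k)\leq c$ in polynomial time.
\end{proof}

\section{Conclusions}\label{sec:conc}

By Theorem~\ref{thm:main}, the complexity of colouring $(P_5,H)$-free graphs is now known except for finitely many graphs $H$ and the sequence $C_4\vee K_n$. Our methods do not reach this sequence. Both reductions in Section~\ref{sec:main} produce graphs that contain $C_4\vee K_n$ once the instance is large, and Lemma~\ref{lem:tame} has no analogue because all split graphs are $(P_5,C_4)$-free.

\begin{problem}\label{prob:c4}
Is the chromatic number problem for $(P_5,C_4\vee K_n)$-free graphs polynomial time solvable for every fixed $n$?
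\end{problem}

A positive answer would show that $P_5$ is almost classified, and so would an NP-hardness proof for a single value of $n$.

Among the small cases, two lie directly between our hardness results and known algorithms. The problem is polynomial time solvable for $H=P_4\vee K_1$~\cite{BBKRS05} and for $H=\overline{P_3+P_2}$~\cite{ML17}. By Theorem~\ref{thm:hard}, it becomes NP-complete when either graph is joined with $K_2$.

\begin{problem}
Determine the complexity of the chromatic number problem for $(P_5,H)$-free graphs when $H=P_4\vee K_2$ and when $H=\overline{P_3+P_2+K_1}$.
\end{problem}

\end{document}
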